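\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{innerreplemma}{Lemma}
\newenvironment{replemma}[1]
  {\renewcommand\theinnerreplemma{#1}\innerreplemma}
  {\endinnerreplemma}

\title{A short proof that products of simplices\\ are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set of points is \emph{canonically Ramsey} if every colouring of a Euclidean space of large enough dimension, however many colours it uses, has a monochromatic or a rainbow congruent copy of that set. Randall Shaw \cite{products} proved that products of simplices have this property. Sagdeev \cite{sagdeev} has since extended this to all Ramsey sets, using OpenAI's classification of those sets. We give a short proof of Randall Shaw's theorem that needs no earlier result from Euclidean Ramsey theory. It consists of one elementary lemma about simplices and one application of the classical Erd\H{o}s--Rado theorem.
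\end{abstract}

\section{Introduction}

A \emph{configuration} is a finite subset of a Euclidean space, and a \emph{simplex} is an affinely independent configuration. Copies are always congruent copies, and products are orthogonal Cartesian products. A coloured set is \emph{monochromatic} if its points all have one colour, and \emph{rainbow} if no two of them share a colour.

A configuration \(C\) is \emph{Ramsey} if, for each \(r\), every \(r\)-colouring of a space of large enough dimension has a monochromatic copy of \(C\). The study of these sets began with Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss}, who proved that a product of Ramsey sets is Ramsey. Simplices are Ramsey by a theorem of Frankl and R\"odl \cite{fr90}.

In the canonical problem the number of colours is unrestricted. The notation
\[S\MRto C\]
means that each colouring of \(S\) has a copy of \(C\) that is monochromatic or rainbow. We call \(C\) \emph{canonically Ramsey} if this holds for some configuration \(S\), and hence for every Euclidean space containing \(S\).

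The first results of this kind, for certain triangles and simplices and for squares, are due to Mao, Ozeki, and Wang \cite{mow} and to Cheng and Xu \cite{cx}. They were followed by hypercubes (Geh\'er, Sagdeev, and T\'oth \cite{gst}), all triangles and rectangles (Fang, Ge, Shu, Xu, Xu, and Yang \cite{fang}), cuboids (Randall Shaw \cite{cuboids}), and all simplices (Ge, Shu, Xu, and Yu \cite{gsxy}). Randall Shaw then found a common generalisation.

\begin{theorem}[\cite{products}]\label{thm:main}
If \(S_1,\dots,S_k\) are simplices, then \(S_1\times\dots\times S_k\) is canonically Ramsey.
\end{theorem}

We know of two earlier proofs. The original one adds three further lemmas, each proved by a product argument, to the main theorem of \cite{gsxy}, which in turn rests on the Frankl--R\"odl theorem. The second is Sagdeev's proof \cite{sagdeev} of the more general statement that every Ramsey set is canonically Ramsey. It combines OpenAI's classification of Ramsey sets \cite{openai} with the Hales--Jewett theorem and an iterated product argument.

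Our proof uses none of these results and involves no induction. It has two stages. First, we encode the vertices of an arbitrary simplex \(T\) by sets of integers of a common size, in such a way that for every \(j\) the sets have distinct \(j\)th elements. Secondly, we apply the Erd\H{o}s--Rado theorem to unions of these sets. This gives a copy of \(T^n\) on which the colour of a point records some of its coordinates exactly and ignores the others. Theorem \ref{thm:main} then follows from the pigeonhole principle.

\section{Overview}

Write \([n]=\{1,\dots,n\}\). An \emph{\(\ell\)-set} is a set \(X\) of \(\ell\) positive integers, which we list as \(X(1)<\dots<X(\ell)\). Two \(\ell\)-sets \(X,Y\) \emph{agree in position \(j\)} if \(X(j)=Y(j)\), and are \emph{staggered} if they agree in no position. The only Ramsey-type result we need is the finite form of the canonical Ramsey theorem.

\begin{theorem}[Erd\H{o}s and Rado \cite{er}]\label{thm:er}
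For all positive integers \(\ell\leq m\) there is an \(N\) with the following property. For any colouring of the \(\ell\)-subsets of \([N]\), with any number of colours, there are an \(m\)-set \(M\subset[N]\) and a set \(I\subset[\ell]\) such that two \(\ell\)-subsets of \(M\) have the same colour if and only if they agree in every position \(j\in I\).
\end{theorem}

This is a short consequence of Ramsey's theorem, and for completeness the appendix recalls the deduction.

To pass from sets to points, let \(e_1,e_2,\dots\) be orthonormal vectors. For a sequence \(a\in\RR^\ell\) and an \(\ell\)-set \(X\), define the \emph{spread vector}
\[a[X]=\sum_{j=1}^{\ell}a_j\,e_{X(j)}.\]
Our first lemma contains all the geometry.

\begin{lemma}\label{lem:spread}
For any simplex \(T=\{t_1,\dots,t_s\}\), there are a positive integer \(\ell\), a sequence \(a\in\RR^\ell\), and pairwise staggered \(\ell\)-sets \(X_1,\dots,X_s\) such that \(\|a[X_p]-a[X_q]\|=\|t_p-t_q\|\) for all \(p,q\).
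\end{lemma}

For example, a regular simplex is obtained with \(\ell=1\) and \(X_p=\{p\}\). In general, shifts of the sequence \(1,2,\dots,r,\dots,2,1\) approximate any configuration on a line, and concatenating such sequences approximates any configuration at all. For simplices, convexity makes the approximation exact.

Staggering matters because a colouring of the form given by Theorem \ref{thm:er} is either constant or injective on any family of pairwise staggered sets. Placing \(n\) such families side by side gives our second lemma.

\begin{lemma}\label{lem:canonical}
For any simplex \(T\) and positive integer \(n\), there is a configuration \(W\) with the following property. For any colouring of \(W^n\), there are copies \(T_1,\dots,T_n\subset W\) of \(T\) and a set \(J\subset[n]\) such that two points of \(T_1\times\dots\times T_n\) have the same colour if and only if their \(i\)th coordinates are equal for every \(i\in J\).
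\end{lemma}

Several of the ingredients are old. Frankl and R\"odl \cite{fr86} applied Ramsey's theorem to shifts of \(1,2,\dots,r,\dots,2,1\) in their proof that triangles are Ramsey, and Matou\v{s}ek and R\"odl \cite{mr} approximated general simplices by spread vectors. The error in such an approximation is usually removed with an extra factor, such as a cuboid; see \cite{fr90,karamanlis,rs}. Also, Geh\'er, Sagdeev, and T\'oth \cite{gst} deduced a canonical theorem for the maximum norm from the canonical Hales--Jewett theorem, in a similar spirit to our use of Theorem \ref{thm:er}. What we believe to be new is the exact representation by staggered sets, and its combination with the Erd\H{o}s--Rado theorem.

\section{Two lemmas}

We begin with the representation of a simplex by spread vectors.

\begin{replemma}{\ref{lem:spread}}
For any simplex \(T=\{t_1,\dots,t_s\}\), there are a positive integer \(\ell\), a sequence \(a\in\RR^\ell\), and pairwise staggered \(\ell\)-sets \(X_1,\dots,X_s\) such that \(\|a[X_p]-a[X_q]\|=\|t_p-t_q\|\) for all \(p,q\).
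\end{replemma}

\begin{proof}
We may assume \(s\geq2\). For points \(v_1,\dots,v_s\) of a Euclidean space, write
\[D(v_1,\dots,v_s)=\left(\|v_p-v_q\|^2\right)_{p<q}\in\RR^{\binom s2}.\]
Let \(K\) be the set of all vectors \(D(a[X_1],\dots,a[X_s])\), over all choices of \(\ell\), of \(a\in\RR^\ell\), and of pairwise staggered \(\ell\)-sets \(X_1,\dots,X_s\). We must show that \(D(t_1,\dots,t_s)\in K\).

\emph{The set \(K\) is a convex cone.} Rescaling \(a\) shows that \(K\) is closed under multiplication by positive reals. To add the vectors given by \((a;X_1,\dots,X_s)\) and \((b;Y_1,\dots,Y_s)\), choose \(m\) with every \(X_p\subset[m]\), and use the concatenation of \(a\) and \(b\) with the sets \(X_p\cup(Y_p+m)\). These sets are pairwise staggered. The two parts occupy disjoint coordinates, so the squared distances add.

\emph{The closure \(\overline K\) contains every vector \(D(v_1,\dots,v_s)\).} First let \(v_1,\dots,v_s\) be distinct positive integers, viewed as points of \(\RR\). For a large integer \(r\), put
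\[f(i)=\max(0,\,r-|i-r|),\qquad \ell=2r-1,\qquad a=(f(1),\dots,f(\ell)).\]
The sets \(X_p=[\ell]+v_p\) are pairwise staggered. For \(p\neq q\) and \(h=|v_p-v_q|\), we have
\[\|a[X_p]-a[X_q]\|^2=\sum_{i\in\ZZ}\big(f(i+h)-f(i)\big)^2.\]
Every term is at most \(h^2\), and at most \(2r+h\) terms are nonzero. The terms with \(0\leq i\leq r-h\) or \(r\leq i\leq 2r-h\) equal \(h^2\). So the sum divided by \(2r\) tends to \(h^2\) as \(r\to\infty\), and thus \(D(v_1,\dots,v_s)\in\overline K\). Translating, rescaling, and taking limits extends this to all \(v_1,\dots,v_s\in\RR\). Summing over coordinates extends it to points in any dimension.

\emph{The vector \(D(t_1,\dots,t_s)\) is interior to \(\overline K\).} Given \(d\in\RR^{\binom s2}\), set \(d_{pp}=0\) and \(d_{qp}=d_{pq}\), and consider the matrix
\[G(d)=\tfrac12\left(d_{ps}+d_{qs}-d_{pq}\right)_{p,q<s}.\]
At \(d=D(t_1,\dots,t_s)\) this is the Gram matrix of the linearly independent vectors \(t_p-t_s\), so it is positive definite. For all nearby \(d\) it is still positive definite, and hence is the Gram matrix of some linearly independent vectors \(v_1,\dots,v_{s-1}\). Then \(d=D(v_1,\dots,v_{s-1},0)\in\overline K\).

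A convex set in a finite-dimensional space has the same interior as its closure \cite[Theorem~6.3]{rock}. Therefore \(D(t_1,\dots,t_s)\in K\).
\end{proof}

Next we apply the Erd\H{o}s--Rado theorem.

\begin{replemma}{\ref{lem:canonical}}
For any simplex \(T\) and positive integer \(n\), there is a configuration \(W\) with the following property. For any colouring of \(W^n\), there are copies \(T_1,\dots,T_n\subset W\) of \(T\) and a set \(J\subset[n]\) such that two points of \(T_1\times\dots\times T_n\) have the same colour if and only if their \(i\)th coordinates are equal for every \(i\in J\).
\end{replemma}

\begin{proof}
Take \(a\in\RR^\ell\) and \(X_1,\dots,X_s\) from Lemma \ref{lem:spread}, and choose \(m\) with every \(X_p\subset[m]\). Let \(N\) be given by Theorem \ref{thm:er} for the parameters \(n\ell\) and \(nm\), and set
\[W=\{a[X]:X\subset[N],\ |X|=\ell\}.\]

Fix a colouring of \(W^n\). Cut each \(n\ell\)-subset \(Z\) of \([N]\) into consecutive blocks \(Z_1,\dots,Z_n\) of size \(\ell\), and give \(Z\) the colour of the point \((a[Z_1],\dots,a[Z_n])\). Theorem \ref{thm:er} provides an \(nm\)-set \(M\subset[N]\) and a set of positions \(I\subset[n\ell]\). Let \(J\) consist of those \(i\in[n]\) for which \(I\) meets the \(i\)th block of positions, \(\{(i-1)\ell+1,\dots,i\ell\}\).

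Cut \(M\) into consecutive blocks \(M_1,\dots,M_n\) of size \(m\), and let \(X_p^i\) be the image of \(X_p\) under the increasing bijection \([m]\to M_i\). This only relabels coordinates, so \(T_i=\{a[X_1^i],\dots,a[X_s^i]\}\) is a copy of \(T\). The point \((a[X^1_{p_1}],\dots,a[X^n_{p_n}])\) of \(T_1\times\dots\times T_n\) has the colour of the set
\[X^1_{p_1}\cup\dots\cup X^n_{p_n}\subset M.\]
Compare the sets belonging to \((p_1,\dots,p_n)\) and \((q_1,\dots,q_n)\). If \(p_i=q_i\), they agree in every position of the \(i\)th block. If \(p_i\neq q_i\), then by staggering they agree in no position of that block. So they agree in all positions of \(I\), and thus share a colour, exactly when \(p_i=q_i\) for every \(i\in J\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The points of \(S_i\times\{1\}\) are linearly independent. Placing these \(k\) sets in mutually orthogonal subspaces and taking their union gives, as in \cite{gsxy}, a simplex \(T\) that contains a copy of each \(S_i\). Since \(T^k\) contains a copy of \(S_1\times\dots\times S_k\), it is enough to find a monochromatic or rainbow \(T^k\).

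Apply Lemma \ref{lem:canonical} with \(n=2k-1\). Given a colouring of \(W^n\), take \(T_1,\dots,T_n\) and \(J\) as in that lemma. There are \(k\) indices that either all lie in \(J\) or all lie outside \(J\). Let the coordinates with these indices vary in \(T_1\times\dots\times T_n\), and fix the others. The result is a copy of \(T^k\), which is rainbow in the first case and monochromatic in the second. Hence
\[W^{2k-1}\MRto S_1\times\dots\times S_k.\qedhere\]
\end{proof}

\section{Concluding remarks}

It is noted in \cite{products} that the witness for Theorem \ref{thm:main} can itself be a product of simplices. Our argument gives this too, since the lifting trick of \cite{gsxy} makes \(W\) a simplex. For small \(\lambda>0\), the Gram matrix argument in Lemma \ref{lem:spread} gives a simplex whose squared edge lengths are those of \(T\) decreased by \(2\lambda^2\). Choose \(a\) and \(X_1,\dots,X_s\) for this simplex instead. In the proof of Lemma \ref{lem:canonical}, replace each \(a[X]\) by \((a[X],\lambda e_X)\), where the \(e_X\) are new orthonormal vectors indexed by the \(\ell\)-subsets of \([N]\). Then \(W\) is linearly independent, each \(T_i\) is again a copy of \(T\), and the rest of the proof is unchanged.

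Lemma \ref{lem:spread} holds only for simplices. Indeed, if \(a\neq0\) and the \(X_p\) are pairwise staggered, then the vectors \(a[X_p]\) have their first nonzero entries in different coordinates, so they are linearly independent. As it stands, our method therefore covers exactly the subsets of products of simplices, and it does not recover Sagdeev's general theorem \cite{sagdeev}. Randall Shaw \cite{pentagon} has a direct argument for regular polygons with a prime number of sides, which suggests the following question.

\begin{question}
Is there a similarly short proof, avoiding the classification of Ramsey sets, that every regular polygon is canonically Ramsey?
\end{question}

\appendix

\section{The Erd\H{o}s--Rado theorem}

We recall the standard deduction of Theorem \ref{thm:er} from Ramsey's theorem \cite{ramsey}.

\begin{proof}[Proof of Theorem \ref{thm:er}]
Let \(c\) be the colouring. Label each \(2\ell\)-subset of \([N]\) by the pattern of equalities that \(c\) induces on its \(\ell\)-subsets, identified in order with the \(\ell\)-subsets of \([2\ell]\). The number of labels is bounded in terms of \(\ell\). So for large \(N\), Ramsey's theorem gives a set of size \(3m+1+2\ell\) whose \(2\ell\)-subsets all have one label. Set aside its top \(2\ell\) elements and rename the rest, in order, as \(H=[3m+1]\). For \(\ell\)-sets \(X,Y\subset H\), we can pad \(X\cup Y\) to size \(2\ell\) with elements set aside. Hence whether \(c(X)=c(Y)\) depends only on the order type of the pair \((X,Y)\).

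In particular, for each \(j\), altering position \(j\) alone either always changes the colour of an \(\ell\)-subset of \(H\) or never does. Let \(I\) be the set of positions of the first kind, and let \(M=\{3,6,\dots,3m\}\).

Suppose that \(X,Y\subset H\) agree in all positions of \(I\). For \(j=1,\dots,\ell\) in turn, lower the \(j\)th element of each set to \(\min(X(j),Y(j))\). This makes the sets equal and alters only positions outside \(I\), so \(c(X)=c(Y)\).

Conversely, suppose that \(X,Y\subset M\) and \(c(X)=c(Y)\). Form \(Y'\) from \(Y\) by adding \(1\) in every position outside \(I\), so that \(c(Y')=c(Y)=c(X)\). Let \(j\in I\). If \(X(j)\notin Y'\), then lowering \(X(j)\) by \(1\) preserves the order type of \((X,Y')\), and so preserves the colour of \(X\). This contradicts \(j\in I\). Thus \(X(j)\in Y'\), and being a multiple of \(3\), it equals \(Y(i)\) for some \(i\in I\). It follows that \(\{X(j):j\in I\}=\{Y(j):j\in I\}\), so \(X\) and \(Y\) agree in every position of \(I\).
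\end{proof}

\end{document}
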